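# The Minimax Rate for Sparse Gaussian Models with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear Gaussian structural equation model is described by a directed graph, whose cycles represent feedback. We determine how accurately such a model can be estimated when the graph is unknown and the variables may far outnumber the observations. For graphs with $p$ nodes, $s\ge p$ edges and in-degree at most $d$, the minimax Kullback–Leibler loss has order $s\log p/n$, provided that $n\gtrsim d\log p$, $s\le p^{2-\epsilon}$, and $n$ is at most polynomial in $p$. This is also the rate for acyclic graphs. No assumption is made on eigenvalues, stability, identifiability or edge strengths. The rate is attained by averaging two $\ell_0$-penalized likelihood estimates computed from halves of the sample. The penalized likelihood estimate itself attains it up to logarithmic factors. Both results extend to all precision matrices that have a sparse factor.

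## 1. Introduction

Let $X=(X_1,\dots,X_p)$, $p\ge2$, solve the equations
$$
X_j=\sum_{i\ne j}\lambda_{ij}X_i+\epsilon_j,\qquad j=1,\dots,p,
$$
where the errors are independent centered normal variables with a positive diagonal covariance matrix $\Omega$. Put $\Lambda=(\lambda_{ij})$, with zero diagonal, and assume that $I-\Lambda$ is invertible. Then $X\sim\mathcal N(0,\Sigma)$ with
$$
\Sigma^{-1}=(I-\Lambda)\Omega^{-1}(I-\Lambda)^T. \tag{1.1}
$$
The graph of the system has an edge $i\to j$ whenever $\lambda_{ij}\ne0$.

If the graph is acyclic, then $\det(I-\Lambda)=1$ and the likelihood splits into $p$ regressions. High-dimensional theory rests on this fact. For an unknown acyclic graph with $s$ edges, van de Geer and Bühlmann (2013) show that $\ell_0$-penalized likelihood has squared Frobenius error of order $s\log p/n$. They assume bounds on the variances and the smallest eigenvalue, together with conditions on every ordering of the variables. Bhattacharyya et al. (2022) give Kullback–Leibler bounds for a known acyclic graph.

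With cycles, the determinant couples the equations, and very different coefficients may give the same distribution. Drton et al. (2019, Theorem 2) prove that the likelihood is nevertheless almost surely bounded once $n$ exceeds the maximum in-degree. Their result does not address the accuracy of the fitted distribution. Likelihood scores for cyclic graphs have been studied by Améndola et al. (2020), Ghassami et al. (2020) and Khorasani et al. (2026), with guarantees for fixed $p$. Finite-sample results are available for interventional data (Hütter and Rigollet, 2020) and for non-Gaussian errors (Oh et al., 2026). We know of no rate for observational Gaussian data that allows cycles and is informative for $n<p$. This paper supplies the optimal one.

### Background

We observe $X^{(1)},\dots,X^{(n)}$, independent with law $\mathcal N(0,\Sigma)$, where $\Sigma$ is positive definite. Let $S=n^{-1}\sum_u X^{(u)}X^{(u)T}$. An estimate $K$ of $\Sigma^{-1}$ is judged by Stein's loss
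$$
D(\Sigma,K)=\operatorname{tr}(K\Sigma)-\log\det(K\Sigma)-p,
$$
which is twice the Kullback–Leibler divergence of $\mathcal N(0,\Sigma)$ from $\mathcal N(0,K^{-1})$. Throughout,
$$
L=\log(np).
$$
The letter $C$ denotes numerical constants that may change from line to line, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

A *factor* is a matrix $B\in\mathbb R^{p\times N}$ of rank $p$ with no zero column. We write $|B|$ for its number of nonzero entries, so that $p\le N\le|B|$. Let $\mathcal F_m$ be the set of factors with $|B|\le p^2$ and at most $m$ nonzero entries in each column. A *class* is a nonempty set $\mathcal B\subseteq\mathcal F_m$ that is closed under positive rescaling of columns.

**Example 1.** The matrices $B=(I-\Lambda)\Omega^{-1/2}$ from all directed graphs with in-degree at most $d$ form a class in $\mathcal F_{d+1}$. For a graph with $s$ edges, $|B|=p+s$, and $BB^T$ is the matrix in (1.1).

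### Penalized likelihood

For a class $\mathcal B$, consider the criterion
$$
Q(B)=\operatorname{tr}(BB^TS)-\log\det(BB^T)+24|B|L/n .
$$
Call $B$ *normalized* if each column $b$ satisfies $b^TSb\le1$.

**Lemma 1.** *Let $m\le n$.*

*(a) Every $B\in\mathcal B$ can be normalized by rescaling columns without increasing $Q$.*

*(b) Almost surely, $Q$ is bounded below on $\mathcal B$.*

*Proof.* (a) Suppose $b^TSb>1$. Replace $b$ by $\sqrt t\,b$, and let $K_t$ be the resulting precision matrix. Since $K_t\succeq tbb^T$, the derivative of $Q$ in $t$ is $b^TSb-b^TK_t^{-1}b\ge b^TSb-1/t$. Lowering $t$ from $1$ to $1/b^TSb$ therefore does not increase $Q$.

(b) All principal submatrices of $S$ of size at most $m$ are almost surely positive definite. The normalized factors thus have bounded entries. ∎

A *penalized likelihood estimator* is a measurable, normalized $\hat B\in\mathcal B$ with $Q(\hat B)\le\inf_{\mathcal B}Q+pL/n$. We put $\hat K=\hat B\hat B^T$. Its benchmark is
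$$
\delta=\inf_{B\in\mathcal B}\big\{D(\Sigma,BB^T)+|B|L/n\big\}.
$$
In Example 1, if $\Sigma$ comes from a graph in the class with $s$ edges, then $\delta\le(p+s)L/n$.

### Main results

Let $\mathcal M(p,s,d)$ be the set of all $\Sigma$ in (1.1) from directed graphs, cycles allowed, with at most $s$ edges and in-degree at most $d$. Let $R_n$ be the infimum of all $r$ for which some estimator has loss at most $r$, with probability at least $3/4$, under every $\Sigma\in\mathcal M(p,s,d)$.

**Theorem 1.** *Fix $a\ge1$ and $\epsilon>0$. There are constants $c_1,C_1>0$, depending only on $a$ and $\epsilon$, such that if*
$$
p\ge C_1,\qquad p\le s\le\min\{pd,\;p^{2-\epsilon}\},\qquad C_1d\log p\le n\le p^a,
$$
*then*
$$
c_1\,\frac{s\log p}{n}\;\le\;R_n\;\le\;C_1\,\frac{s\log p}{n}.
$$
*The lower bound holds already for acyclic graphs.*

In particular, the loss per variable is of order $d\log p/n$ when $s=pd$. The upper bound follows from an oracle inequality in which $\Sigma$ need not belong to any model.

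**Theorem 2.** *Let $\Sigma$ be positive definite, let $\mathcal B\subseteq\mathcal F_m$ be a class, and let $n\ge400mL$. Compute penalized likelihood estimators $\hat K_1,\hat K_2$ from two independent samples of size $n$, and put*
$$
\bar K=\Big(\tfrac12\hat K_1^{-1}+\tfrac12\hat K_2^{-1}\Big)^{-1}.
$$
*With probability at least $1-1/(np)$, we have $D(\Sigma,\bar K)\le C\delta$.*

The average $\bar K$ generally lies outside the model. The estimator $\hat K$, which does come with a graph, is nearly as accurate.

**Theorem 3.** *Under the assumptions of Theorem 2, with probability at least $1-1/(np)$,*
$$
D(\Sigma,\hat K)\le CL^6\delta\qquad\text{and}\qquad |\hat B|\le22\,n\delta/L .
$$

In the well-specified case of Example 1, the second bound says that the selected graph has at most $22(p+s)$ edges.

**Remark 1.** The difficulty lies in the large eigenvalues of $\hat K\Sigma$. An eigenvalue $t\gg1$ contributes about $t$ to the loss. If its direction is orthogonal to the observations, which is possible when $n<p$, the data do not penalize it. Likelihood ratio arguments then control only $\log t$. Sections 3 and 4 give two ways to bound such eigenvalues.

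### Outline

Section 2 derives what likelihood ratios alone can give. Section 3 proves Theorem 2, and Section 4 proves Theorem 3. Section 5 establishes the lower bound and completes the proof of Theorem 1. Section 6 applies the results to mixed and undirected graphs.

## 2. Bounds from likelihood ratios

In Sections 2–4 we assume $n\ge400mL$, so in particular $L>6$.

Let $Z\in\mathbb R^{n\times p}$ have rows $(\Sigma^{-1/2}X^{(u)})^T$. Its entries are independent standard normal variables. Put
$$
W=Z^TZ/n,\qquad \|M\|_W=\|ZM\|_F/\sqrt n .
$$
For a factor with columns $b_i$, let $J_i$ be the support of $b_i$, and put
$$
c_i=\Sigma^{1/2}b_i,\qquad A=\sum_i c_ic_i^T=\Sigma^{1/2}BB^T\Sigma^{1/2}.
$$
Then $c_i\in V_{J_i}$, where $V_J=\Sigma^{1/2}\mathbb R^J$. Call $B\in\mathcal F_m$ *bounded* if $|c_i|^2\le2$ for all $i$. This property does not involve the data.

If $A$ has eigenvalues $a_1,\dots,a_p$, define
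$$
\Phi(A)=\sum_i\varphi(a_i),\qquad \rho(A)=\sum_i\psi(a_i),\qquad h(A)=\|A^{1/2}-I\|_W,
$$
where $\varphi(t)=t-1-\log t$ and $\psi(t)=2\log\frac{1+t}2-\log t$. Thus $\Phi(A)=D(\Sigma,BB^T)$, and $\rho(A)/4$ is the Bhattacharyya distance between the two normal laws. We use three elementary facts:

- $\varphi(t)\ge(\sqrt t-1)^2$ for all $t>0$, and $\varphi(t)\le t$ for $t\ge1$.
- For each $T$, the ratio $\varphi/\psi$ is bounded on $(0,T]\setminus\{1\}$.
- $\psi(t)=\psi(1/t)$, and $\psi$ increases from $0$ on $[1,\infty)$.

**Theorem 4.** *With probability at least $1-3e^{-2L}$, we have $\operatorname{tr}W\le2p$, the factor $\hat B$ is bounded, and the associated matrix $\hat A$ satisfies*
$$
\max\{\rho(\hat A),\,h(\hat A)^2\}+2|\hat B|L/n\le44\,\delta .
$$

The proof uses three lemmas. It follows the classical method of bounding likelihood ratios at midpoints over a finite net (Barron and Cover, 1991; van de Geer, 1993).

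**Lemma 2.** *Let $P$ be a fixed orthogonal projection. With probability at least $1-4e^{-3L}$, we have $\operatorname{tr}(PW)\le2\operatorname{rank}P$ and*
$$
|u^T(W-I)v|\le\varepsilon_J|u||v|,\qquad \varepsilon_J=10\sqrt{|J|L/n}\le\tfrac12,
$$
*for all $J$ with $1\le|J|\le m$ and all $u,v\in V_J+PV_J$.*

*Proof.* With probability at least $1-2e^{-x^2/2}$, the singular values of an $n\times r$ standard normal matrix lie within $\sqrt r+x$ of $\sqrt n$ (Davidson and Szarek, 2001, Theorem II.13). Apply this to $Z$ restricted to $V_J+PV_J$, with $r\le2|J|$ and $x^2=8|J|L$.

The restriction of $W-I$ then has norm at most $2\theta+\theta^2\le\varepsilon_J$, where $\theta=3\sqrt{2|J|L/n}$. The failure probabilities sum to at most $\sum_{j\ge1}2p^je^{-4jL}\le3e^{-3L}$.

Finally, $n\operatorname{tr}(PW)$ is chi-square with $\nu=n\operatorname{rank}P$ degrees of freedom. For $\nu>0$, it exceeds $2\nu$ with probability at most $e^{-\nu/8}\le e^{-3L}$. ∎

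Next we discretize. Put $\varepsilon_0=1/(24n^2p^2)$. For each $J$, fix an $\varepsilon_0$-net of the ball $\{c\in V_J:|c|^2\le2\}$ consisting of at most $(3/\varepsilon_0)^{|J|}$ points of the ball. For a bounded factor, let $c_i^\circ$ be a net point nearest to $c_i$, and let $A^\circ=\sum_ic_i^\circ c_i^{\circ T}$. Then
$$
\|A-A^\circ\|\le3p^2\varepsilon_0=1/(8n^2). \tag{2.1}
$$
A *rounded list of size $k$* is a sequence of pairs $(J_i,c_i^\circ)$ with $\sum_i|J_i|=k$. The number of such lists is at most
$$
2^kp^k(3/\varepsilon_0)^k\le e^{3kL}. \tag{2.2}
$$

For positive definite $M$, define
$$
\ell(M)=\log\det M-\operatorname{tr}\{(M-I)W\}.
$$
The variable $e^{n\ell(M)/2}$ is a likelihood ratio and has mean one.

**Lemma 3.** *Outside an event of probability $3e^{-4L}$, the following holds whenever $\operatorname{tr}W\le2p$. For all bounded factors,*
$$
\ell\big((A+I)/2\big)\le11|B|L/n\qquad\text{and}\qquad \ell(A^{1/2})\le11|B|L/n .
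$$

*Proof.* Let $k=|B|$ and $A'=A^\circ+I/(8n^2)$. By (2.1), $A\preceq A'\preceq A+I/(4n^2)$. Let $(M,M')$ be either $((A+I)/2,(A'+I)/2)$ or $(A^{1/2},A'^{1/2})$. The square root is operator monotone, so in both cases $M\preceq M'\preceq M+I/(2n)$. It follows that $\ell(M)\le\ell(M')+p/n$.

By Markov's inequality, a fixed $M'$ has $\ell(M')>10kL/n$ with probability at most $e^{-5kL}$. By (2.2), the total failure probability is at most $\sum_{k\ge2}2e^{-2kL}\le3e^{-4L}$. Since $p\le k$, the claim follows. ∎

**Lemma 4.** *For fixed positive definite $A$, with probability at least $1-2e^{-2L}$,*
$$
-\ell(A)\le2\Phi(A)+36L/n .
$$

*Proof.* With $H=A-I$, we have $-\ell(A)=\Phi(A)+\operatorname{tr}\{H(W-I)\}$.

We use Lemma 1 of Laurent and Massart (2000). For weights $w_i\ge0$ and independent standard normal $\xi_i$, the sum $\sum w_i(\xi_i^2-1)$ exceeds $2|w|_2\sqrt x+2|w|_\infty x$ with probability at most $e^{-x}$. It falls below $-2|w|_2\sqrt x$ with probability at most $e^{-x}$.

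Apply these bounds to the positive and negative parts of $H$, with $x=2L\le n/200$. This gives $\operatorname{tr}\{H(W-I)\}\le3\|H\|_F\sqrt{x/n}$. Since $H=(A^{1/2}-I)^2+2(A^{1/2}-I)$, we have $\|H\|_F\le\Phi(A)+2\sqrt{\Phi(A)}$. Hence $\operatorname{tr}\{H(W-I)\}\le\Phi(A)+18x/n$. ∎

*Proof of Theorem 4.* Choose a nonrandom $B^*\in\mathcal B$ with $\Phi(A^*)+|B^*|L/n\le\frac{44}{43}\delta$. Work on the events of Lemma 2 with $P=I$, of Lemma 3, and of Lemma 4 for $A^*$. Each column of $\hat B$ satisfies $|c_i|^2\le2c_i^TWc_i=2b_i^TSb_i\le2$, so $\hat B$ is bounded.

Up to a term not depending on $B$, the criterion $Q(B)$ equals $-\ell(A)+24|B|L/n$. As $|B^*|\ge p\ge2$,
$$
-\ell(\hat A)+24|\hat B|L/n\le2\Phi(A^*)+(18+24+1)|B^*|L/n\le44\delta .
$$
Direct calculation gives the two identities
$$
\rho(A)=2\ell\big((A+I)/2\big)-\ell(A),\qquad h(A)^2=2\ell(A^{1/2})-\ell(A).
$$
Lemma 3 now yields the result. ∎

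## 3. Upper bound for the averaged estimator

The key step is that a fitted precision matrix cannot be large on a subspace chosen independently of the data. This uses the sparsity of the individual columns.

**Lemma 5.** *Let $P$ be a fixed orthogonal projection of rank $r$. On the event of Lemma 2, every bounded factor satisfies*
$$
\operatorname{tr}(PA)\le C\big(r+h(A)^2+|B|L/n\big).
$$

*Proof.* Put $y=\operatorname{tr}(PA)=\sum_i|Pc_i|^2$. Then
$$
y=\operatorname{tr}(WPA)-\sum_ic_i^T(W-I)Pc_i .
$$
Both $c_i$ and $Pc_i$ lie in $V_{J_i}+PV_{J_i}$. By Lemma 2 and the Cauchy–Schwarz inequality,
$$
\Big|\sum_ic_i^T(W-I)Pc_i\Big|\le\sum_i\varepsilon_{J_i}|c_i||Pc_i|\le\sqrt{200|B|L/n}\,\sqrt y .
$$
For the other term, use $A=I+(A^{1/2}+I)(A^{1/2}-I)$ to obtain
$$
\begin{aligned}
\operatorname{tr}(WPA)&=\operatorname{tr}(WP)+\operatorname{tr}\{(A^{1/2}-I)WP(A^{1/2}+I)\}\\
&\le2r+h(A)\big(\|PA^{1/2}\|_W+\sqrt{2r}\big).
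\end{aligned}
$$
Lemma 2 also gives $\|PA^{1/2}\|_W^2=\sum_i(Pc_i)^TW(Pc_i)\le\frac32y$. Altogether,
$$
y\le2r+h(A)\sqrt{2r}+\Big(\sqrt{3/2}\,h(A)+\sqrt{200|B|L/n}\Big)\sqrt y .
$$
Solving this quadratic inequality for $\sqrt y$ proves the lemma. ∎

*Proof of Theorem 2.* Let $A_1,A_2$ be the matrices associated with the two estimators. Then
$$
\bar A:=\Sigma^{1/2}\bar K\Sigma^{1/2}=2(A_1^{-1}+A_2^{-1})^{-1}.
$$
Let $P$ project onto the span of the eigenvectors of $A_1$ with eigenvalue greater than $2$. It is independent of the second sample.

Apply Theorem 4 to both samples. Conditionally on the first sample, apply Lemma 2 with this $P$ to the second. The total failure probability is at most $6e^{-2L}+4e^{-3L}\le1/(np)$. On the remaining event, $\operatorname{rank}P\le\rho(A_1)/\psi(2)\le C\delta$, and Lemma 5 gives
$$
\operatorname{tr}(PA_2)\le C\delta . \tag{3.1}
$$

The parallel sum of two positive definite matrices satisfies (Anderson and Duffin, 1969)
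$$
x^T(A_1^{-1}+A_2^{-1})^{-1}x=\min_{u+v=x}\big(u^TA_1u+v^TA_2v\big).
$$
Taking $v=Px$ shows that
$$
\bar A\preceq2(I-P)A_1(I-P)+2PA_2P\preceq4I+2PA_2P .
$$
By (3.1), the eigenvalues of $\bar A$ satisfy $\sum_i(\bar a_i-4)_+\le C\delta$. Since $\varphi(t)\le2(t-4)$ for $t\ge8$, the eigenvalues above $8$ contribute at most $C\delta$ to $\Phi(\bar A)$. The others contribute at most $C\rho(\bar A)$.

It remains to bound $\rho(\bar A)=\rho(\bar A^{-1})$. If two quadratic forms are at most $t|x|^2$ on subspaces of codimensions $r_1$ and $r_2$, then so is their average on the intersection. The number of eigenvalues of $\bar A^{-1}$ above $t$ is therefore at most the sum of the corresponding numbers for $A_1^{-1}$ and $A_2^{-1}$. The same holds for eigenvalues below $t$.

Integrate these counts against $|\psi'(t)|$, over $t>1$ and $t<1$ respectively. This gives $\rho(\bar A)\le\rho(A_1)+\rho(A_2)\le88\delta$. ∎

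## 4. Upper bound for the penalized likelihood estimator

Without a second sample, the directions of the large eigenvalues depend on the data. However, the directions with eigenvalue above $\mu$ can be described by roughly a fraction $1/\mu$ of the columns. Hence there are few possibilities for them. Describing a sum by a random subsample is Maurey's method, used in a similar way by Rudelson and Vershynin (2008) to study restricted isometries.

Put $\mu_j=2^j$ for $j\ge0$, and let $\tau=10^6$.

**Theorem 5.** *Outside an event of probability $e^{-2L}$, the following holds whenever $\operatorname{tr}W\le2p$. For every bounded factor and every integer $t\ge0$,*
$$
\mu_t\cdot\#\{i:a_i\ge2\tau\mu_t\}\le C\big(h(A)^2+|B|L^6/n\big).
$$

We first construct the subsamples. Let $\eta=1/L$ and $q_j=\min\{1,18L^3/\mu_j\}$.

**Lemma 6.** *Let $B$ be bounded, with $|B|=k$. For each $j$ there is a set $I_j$ of columns with $\sum_{i\in I_j}|J_i|\le4q_jk$ such that*
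$$
G_j=\mu_jI+q_j^{-1}\sum_{i\in I_j}c_i^\circ c_i^{\circ T}
$$
*satisfies*
$$
(1-\eta)(A^\circ+\mu_jI)\preceq G_j\preceq(1+\eta)(A^\circ+\mu_jI).
$$
*One may take $G_0=A^\circ+I$.*

*Proof.* If $q_j=1$, keep all columns. Otherwise keep each column independently with probability $q_j$, and let $\xi_i$ indicate that column $i$ is kept. Put
$$
v_i=(A^\circ+\mu_jI)^{-1/2}c_i^\circ,\qquad T_i=(\xi_i/q_j-1)v_iv_i^T .
$$
Then $|v_i|^2\le2/\mu_j$ and $\sum_iv_iv_i^T\preceq I$. Both $\|T_i\|$ and $\|\sum_i\mathbb ET_i^2\|$ are thus at most $\sigma=2/(q_j\mu_j)=1/(9L^3)$.

The matrix Bernstein inequality (Tropp, 2012, Theorem 1.4) gives
$$
\Pr\Big(\Big\|\sum_iT_i\Big\|\ge\eta\Big)\le2p\exp\Big(-\frac{\eta^2}{2\sigma+2\sigma\eta/3}\Big)\le2pe^{-3L}<\tfrac12 .
$$
By Markov's inequality, the bound on $\sum_{i\in I_j}|J_i|$ fails with probability at most $1/4$. Some outcome therefore has both properties. ∎

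*Proof of Theorem 5.* For every bounded factor, fix sets $I_j$ as in Lemma 6. These choices do not involve the data. Write $k=|B|$. Since $\|A\|\le2k$, we may assume $\mu_t\le k$, and then $t+1\le3L$.

Let $\Pi$ project onto the span of the eigenvectors of $G_t$ with eigenvalue at least $\tau\mu_t$, and let $r$ be its rank. By (2.1) and Lemma 6, $G_t\succeq A/2$. Hence $\#\{i:a_i\ge2\tau\mu_t\}\le r$, and it suffices to bound $\mu_tr$.

*Step 1: an expansion of $\Pi$.* For $j\ge1$, put $H_j=G_{j-1}+\mu_{j-1}I$. Lemma 6 implies
$$
G_j\preceq\frac{1+\eta}{1-\eta}H_j\preceq e^{3\eta}H_j .
$$
Define
$$
U_j=G_{j-1}^{1/2}H_j^{-1}G_j^{1/2},\qquad F_j=\sqrt{\mu_{j-1}}\,H_j^{-1}G_j^{1/2}.
$$
These matrices satisfy
$$
G_j^{1/2}=G_{j-1}^{1/2}U_j+\sqrt{\mu_{j-1}}\,F_j,\qquad U_j^TU_j+F_j^TF_j=G_j^{1/2}H_j^{-1}G_j^{1/2}\preceq e^{3\eta}I .
$$
Start from $Y_t=\sqrt{\tau\mu_t}\,G_t^{-1/2}\Pi$, which has norm at most one. For $j=t,\dots,1$, put $Y_{j-1}=U_jY_j$ and $R_{j-1}=F_jY_j$. All these matrices have rank at most $r$ and norm at most $e^{3\eta t/2}\le100$. Iterating the identity for $G_j^{1/2}$ gives
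$$
\sqrt{\tau\mu_t}\,\Pi=G_0^{1/2}Y_0+\sum_{j<t}\sqrt{\mu_j}\,R_j .
$$
Finally, let $R_*=(G_0^{1/2}-(A^\circ)^{1/2}+I)Y_0$. It has rank at most $r$ and norm at most $200$. We obtain
$$
\sqrt{\tau\mu_t}\,\Pi=(A^{1/2}-I)Y_0+\big((A^\circ)^{1/2}-A^{1/2}\big)Y_0+R_*+\sum_{j<t}\sqrt{\mu_j}\,R_j . \tag{4.1}
$$

*Step 2: counting.* The matrix $R_j$ is determined by $t$ and $G_j,\dots,G_t$. The matrix $R_*$ is determined by $t$ and $G_0,\dots,G_t$, and $\Pi$ is determined by $t$ and $G_t$. Assign to $R_j$, $R_*$ and $\Pi$ the levels $j$, $0$ and $t$, respectively.

Let $\mathcal R_{k,j}$ be the set of all matrices of level $j$ that arise from bounded factors with $|B|=k$. This set is nonrandom. Each $G_i$ is determined by a rounded list of size at most $72kL^3/\mu_i$. By (2.2), it has at most $2\exp(216kL^4/\mu_i)$ possible values. Multiply these counts over $i=j,\dots,t$ and sum over $t$. Using $t+1\le3L$ and $\mu_j\le k$, we get
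$$
\log|\mathcal R_{k,j}|\le CkL^4/\mu_j .
$$

*Step 3: concentration.* For fixed $R$, the function $Z\mapsto\|ZR\|_F$ is $\|R\|$-Lipschitz and has second moment $n\|R\|_F^2$. Gaussian concentration and the Gaussian Poincaré inequality show that
$$
\big|\,\|R\|_W-\|R\|_F\big|\le\|R\|\,(1+\sqrt{2x})/\sqrt n
$$
with probability at least $1-2e^{-x}$.

For $R\in\mathcal R_{k,j}$, take $x=\log|\mathcal R_{k,j}|+6L$. There are at most $3Lp^2$ pairs $(k,j)$, so the total failure probability is at most $e^{-2L}$. On the remaining event, with $\beta=\sqrt{kL^4/n}$,
$$
\|\Pi\|_W\ge\sqrt r-\frac{C\beta}{\sqrt{\mu_t}},\qquad \|R_j\|_W\le100\sqrt r+\frac{C\beta}{\sqrt{\mu_j}},\qquad \|R_*\|_W\le200\sqrt r+C\beta .
$$

*Step 4: conclusion.* Take $\|\cdot\|_W$ in (4.1). The first term on the right has norm at most $100h(A)$. By (2.1), $\|(A^\circ)^{1/2}-A^{1/2}\|\le1/(2n)$. Since $\operatorname{tr}W\le2p$, the second term has norm at most $C\beta$. Moreover,
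$$
200+100\sum_{j<t}\sqrt{\mu_j}\le500\sqrt{\mu_t}.
$$
As $\sqrt\tau=1000$, we arrive at
$$
1000\sqrt{\mu_tr}\le100h(A)+500\sqrt{\mu_tr}+CL\beta .
$$
Therefore $\mu_tr\le C(h(A)^2+kL^6/n)$. ∎

*Proof of Theorem 3.* Work on the events of Theorems 4 and 5. They fail with probability at most $4e^{-2L}\le1/(np)$. The bound on $|\hat B|$ is part of Theorem 4.

The eigenvalues of $\hat A$ below $2\tau$ contribute at most $C\rho(\hat A)$ to $\Phi(\hat A)$. The others lie in at most $3L$ intervals $[2\tau\mu_t,4\tau\mu_t)$. Theorem 5 bounds the sum of the eigenvalues in each interval. Hence
$$
\Phi(\hat A)\le C\big(\rho(\hat A)+Lh(\hat A)^2+|\hat B|L^7/n\big)\le CL^6\delta .\qquad∎
$$

## 5. Lower bound from bipartite submodels

**Theorem 6.** *Let $p\le s\le\min\{pd,\,p^2/32\}$ and $n\ge3d\log p$. For every estimator $\tilde K$ there is a matrix $\Sigma\in\mathcal M(p,s,d)$, given by an acyclic graph, such that*
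$$
\Pr\Big(D(\Sigma,\tilde K)\ge\frac{s\log(p^2/s)}{3072\,n}\Big)\ge\frac12 .
$$

*Proof.* Put $q=\lfloor p/2\rfloor$, $k=\lfloor s/p\rfloor$, $g=\lfloor q/k\rfloor$ and $M=qk$. The assumptions imply
$$
k\le d,\qquad g\ge15,\qquad q/g\le2k,\qquad g^2\ge p^2/s,\qquad M\ge16,\qquad s/6\le M\le s .
$$
Take $q$ independent standard normal source variables $X_{\rm so}$. Take $q$ sink variables $X_{\rm si}=\Gamma X_{\rm so}+\epsilon$, with standard normal errors. If $p$ is odd, the last variable is isolated.

Fix $k$ disjoint groups of $g$ sources. Each sink selects one parent from each group, with coefficient $\pm\theta$, where $\theta^2=(\log g)/(32n)$. The matrices $\Gamma$ correspond to words of length $M$ over an alphabet of size $2g$.

For a uniformly random word,
$$
\mathbb E\|\Gamma\Gamma^T\|_F^2=\theta^4\big(qk^2+q(q-1)k/g\big)\le3\theta^4Mk .
$$
At least half of the words thus satisfy $\|\Gamma\Gamma^T\|_F^2\le6\theta^4Mk$. A Hamming ball of radius $M/2$ contains at most $2^M(2g)^{M/2}$ words. Greedy selection within this half gives a set $\mathcal P$ with pairwise Hamming distances at least $M/2$ and
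$$
\log|\mathcal P|\ge\frac M2\log\frac g2-\log2\ge\frac M4\log g .
$$

Let $f(F)=\log\det(I+FF^T)$, and let $F=\Gamma-\Gamma'$ for distinct $\Gamma,\Gamma'\in\mathcal P$. Then $\theta^2M\le\|F\|_F^2\le4\theta^2M$. The triangle inequality for the Schatten 4-norm gives $\|FF^T\|_F^2\le96\theta^4Mk$. Since $96\theta^2k\le1$,
$$
f(F)\ge\|F\|_F^2-\tfrac12\|FF^T\|_F^2\ge\theta^2M/2 . \tag{5.1}
$$

Under $\mathcal N(0,\tilde K^{-1})$, let $\tilde\Gamma$ and $\tilde\Omega$ be the regression matrix and residual covariance of the sinks given the sources. Put $E=\tilde\Gamma-\Gamma$. The chain rule for Kullback–Leibler divergence gives
$$
D(\Sigma_\Gamma,\tilde K)\ge\operatorname{tr}\{\tilde\Omega^{-1}(I+EE^T)\}+\log\det\tilde\Omega-q\ge f(E).
$$
The function $H\mapsto\log\det(I+H)$ is monotone and subadditive on positive semidefinite matrices. Hence $f(E-E')\le2f(E)+2f(E')$. By (5.1), at most one $\Gamma\in\mathcal P$ can satisfy $D(\Sigma_\Gamma,\tilde K)<\theta^2M/8$.

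The divergence between the sample laws for $\Gamma$ and $\Gamma'$ is
$$
\frac n2\|F\|_F^2\le\frac{M\log g}{16}\le\frac14\log|\mathcal P| .
$$
By Fano's inequality, some $\Gamma\in\mathcal P$ has loss at least $\theta^2M/8$ with probability at least $1/2$. Finally, $\theta^2M/8\ge s\log(p^2/s)/(3072n)$. ∎

*Proof of Theorem 1.* For the upper bound, apply Theorem 2 to two subsamples of size $n'=\lfloor n/2\rfloor$, with the class from Example 1. We have $\log(n'p)\le(a+1)\log p$, so the sample size condition holds when $C_1$ is large enough. Moreover, $\delta\le2s(a+1)(\log p)/n'$.

For the lower bound, choose $C_1\ge\max\{3,32^{1/\epsilon}\}$ and apply Theorem 6, noting that $\log(p^2/s)\ge\epsilon\log p$. ∎

## 6. Connections to mixed and undirected graphs

Theorems 2 and 3 do not require $B$ to be square or to have a nonzero diagonal. With $\mathcal B=\mathcal F_m$, a single estimator adapts to several other model families.

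**Example 2.** Allow correlated errors, encoded by bidirected edges. As in Drton et al. (2019), decompose the graph along the connected components $\mathcal C_1,\dots,\mathcal C_l$ of its bidirected part. Let $\operatorname{Pa}(\mathcal C_j)$ consist of $\mathcal C_j$ and its parents. Their Theorem 2 identifies $m_0=\max_j|\operatorname{Pa}(\mathcal C_j)|$ as the least sample size at which the zero-mean likelihood is almost surely bounded.

The matrix $\Omega$ is block diagonal. The columns of $(I-\Lambda)\Omega^{-1/2}$ indexed by $\mathcal C_j$ are therefore supported on $\operatorname{Pa}(\mathcal C_j)$. If $m\ge m_0$ and $n\ge400mL$, Theorem 2 gives
$$
D(\Sigma,\bar K)\le\frac{CL}{n}\sum_j|\mathcal C_j|\,|\operatorname{Pa}(\mathcal C_j)| .
$$
Thus a logarithmic multiple of the boundedness threshold suffices for estimation, even when the graph is unknown.

**Example 3.** Let $K=\Sigma^{-1}$ have $s$ nonzero entries above the diagonal. Let $K^-$ be obtained from $K$ by replacing each off-diagonal entry $K_{ij}$ with $-|K_{ij}|$, and suppose that $K^-$ is positive definite. These are the walk-summable models. They include all models with nonnegative partial correlations.

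The vector $v=(K^-)^{-1}\mathbf 1$ has positive entries, and $\operatorname{diag}(v)K\operatorname{diag}(v)$ is diagonally dominant. Hence $K$ is the sum of a positive diagonal matrix and one rank-one positive semidefinite term per edge. It therefore has a factor in $\mathcal F_2$ with $|B|\le p+2s$.

For $n\ge800L$, Theorem 2 gives $D(\Sigma,\bar K)\le C(p+s)L/n$. The degrees of the graph and the condition number play no role.

## 7. Discussion

In the regime of Theorem 1, feedback changes the minimax Kullback–Leibler loss by at most a constant factor. The result concerns the distribution. It makes no claim about recovering the graph or its coefficients, which need not be identifiable.

Two questions remain. We do not know whether the factor $L^6$ in Theorem 3 can be removed, so the exact rate is established here only for the averaged estimator. Also, both estimators require a global search over graphs, and we do not know whether the rate can be attained in polynomial time.
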